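\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}

\title{Obstructions to deforming space curves\\ of maximal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the maximal rank condition places no restriction on the
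singularities of the Hilbert scheme of space curves.
Up to smooth factors, the deformation space of any coherent sheaf on $\PP^3$
occurs as the germ of the Hilbert scheme at a smooth connected curve of
maximal rank whose Rao module is concentrated in three consecutive degrees.
As a consequence, we obtain generically non-reduced components whose
general member has maximal rank.
We also give an obstructed curve of degree $32$ and genus $97$ with
seminatural cohomology.
\end{abstract}

\section{Introduction}

Let $\Hilb^{sc}\PP^3$ be the Hilbert scheme of smooth connected curves in
$\PP^3$. A curve $C$ is called {\em obstructed} if this scheme is singular at
$[C]$. We say that $C$ has {\em maximal rank} if, for every $n$,
the restriction map
$$
H^0(\PP^3,\cO_{\PP^3}(n))\longrightarrow H^0(C,\cO_C(n))
$$
is injective or surjective. The cokernels of these maps form the
{\em Rao module} $M(C)=\bigoplus_n H^1(\cI_C(n))$. Its {\em diameter} is the
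number of integers in the smallest interval outside which it vanishes.

Ellingsrud \cite{Ellingsrud} proved that $C$ is unobstructed if $M(C)=0$.
On the other hand, Mumford \cite{Mumford} found a generically non-reduced
component of $\Hilb^{sc}\PP^3$. Its non-reducedness comes from a failure of
maximal rank: the general member lies on a cubic surface and has
$H^1(\cI_C(3))\ne0$, which allows it to leave the cubic to first order.
The same holds for the generalizations in \cite{Nasu06}.

Sernesi asked whether curves of maximal rank are unobstructed.
Bolondi, Kleppe and Mir\'o-Roig \cite{BKM} and Walter \cite{Walter}
showed that they need not be, by a curve of degree $33$ and genus $117$ with
one-dimensional Rao module. That curve is a special member of its family,
lying in the intersection of two components
(cf.~\cite[Example~2.15]{Kleppe12}).
Indeed Kleppe \cite{Kleppe06} proved that a component is generically smooth if
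the Rao module of its general member has diameter at most one, and he asked
whether this remains true in diameter two.
As far as we know, the following stronger forms of Sernesi's question
have remained open.

\begin{prob}\label{prob}
(1) Is a component of $\Hilb^{sc}\PP^3$ generically smooth if its general
member has maximal rank?
(2) Which of the singularities of $\Hilb^{sc}\PP^3$ occur at curves of maximal
rank?
\end{prob}

We answer both questions. Two complete local rings are said to have the same
{\em singularity type} if they become isomorphic after adjoining finitely many
power series variables to each of them. Thus nilpotent structure is part of
the singularity type.

\begin{thm}\label{thm:main}
Let $F$ be a nonzero coherent sheaf on $\PP^3$. Then there exists a smooth
connected curve $C\subset\PP^3$ such that
\begin{enumerate}
\item[\rm(1)] $C$ has maximal rank,
\item[\rm(2)] $M(C)$ has diameter three, and
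\item[\rm(3)] the completed local ring of $\Hilb^{sc}\PP^3$ at $[C]$ has the
singularity type of the miniversal deformation ring of $F$.
\end{enumerate}
In particular, the singularity of $\Hilb\PP^3$ at any subscheme of dimension at
most one occurs at a smooth connected curve satisfying {\rm(1)} and {\rm(2)}.
\end{thm}

Hence the answer to Problem~\ref{prob}~(2) is ``all of them''.
The answer to (1) is negative: the multiplicity of any component of
$\Hilb^{sc}\PP^3$ is also the multiplicity of a component whose general member
has maximal rank (Corollary~\ref{cor:components}).
The following is an explicit instance.

\begin{thm}\label{thm:explicit}
$\Hilb^{sc}\PP^3$ has an irreducible component of multiplicity two whose
general member is a curve of maximal rank, of degree $3214$ and genus $165394$.
\end{thm}

Theorem~\ref{thm:main} does not say which singularities $\Hilb^{sc}\PP^3$ has
(cf.~Vakil \cite{Vakil}), but it reduces that question to curves satisfying (1)
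and (2). One can also strengthen (1) by requiring {\em seminatural cohomology},
i.e., that for each $n$ at most one of the groups $H^i(\cI_C(n))$ $(i=0,1,2)$ is
nonzero. We show that such a curve can still be obstructed
(Proposition~\ref{prop:seminatural}). We do not know whether it can be the
general member of a non-reduced component.

Our main tool is the passage from a sheaf to the kernel of its evaluation map.
This moves all sections of low degree into $H^1$, and so separates the degrees
in which $H^0$ and $H^1$ are nonzero. In \S\ref{sec:syzygy} we see that it
preserves the singularity type if two cohomology groups vanish.
Deformations of such kernels were studied, for simple vector bundles, by
Fantechi and Mir\'o-Roig \cite{FM}.
We return from bundles to curves by taking degeneracy loci, as in Rao \cite{Rao}.
The comparison of deformations in that step follows the method used by Kleppe
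\cite{Kleppe10} in rank two.
Theorem~\ref{thm:main} is proved in \S\ref{sec:curves}, together with a version
for other $3$-folds. The examples are given in \S\ref{sec:examples}.

\paragraph{Notation and Conventions}
The ground field $k$ is algebraically closed of characteristic $0$.
Throughout, $V$ is a smooth connected projective $3$-fold with canonical bundle
$\omega$, and $\cO(1)$ is an ample, globally generated line bundle on $V$ with
\begin{equation}\label{eq:acm}
H^1(V,\cO(n))=H^2(V,\cO(n))=0\qquad\text{for all }n\in\mathbb Z .
\end{equation}
The main case is $V=\PP^3$, where $\omega=\cO(-4)$.
A curve $C\subset V$ has maximal rank if for each $n$ one of
$H^0(\cI_C(n))$ and $H^1(\cI_C(n))$ is zero.
The {\em multiplicity} of an irreducible component of a scheme is the length of
the local ring at its generic point.
Artin rings are local $k$-algebras with residue field $k$, and we put
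$V_A=V\times\Spec A$.

\section{Preliminaries}

\subsection{Regularity and degeneracy loci}\label{sec:regularity}

A coherent sheaf $F$ on $V$ is {\em $j$-regular} if $H^i(F(j-i))=0$ for all
$i>0$. In that case $F(j)$ is globally generated, and for every $n\ge0$ the
sheaf $F$ is $(j+n)$-regular and the multiplication map
\begin{equation}\label{eq:mult}
\mu_n: H^0(F(j))\otimes H^0(\cO(n))\longrightarrow H^0(F(j+n))
\end{equation}
is surjective (\cite[Theorem~1.8.5]{Lazarsfeld}).

We also use the following standard consequence of Kleiman's transversality
theorem \cite{Kleiman} and the Hilbert--Burch theorem.

\begin{lem}\label{lem:bertini}
Let $E$ be a globally generated vector bundle of rank $r\ge2$ on $V$.
Then a general homomorphism $\cO^{\oplus r-1}\to E$ is injective and its
cokernel is $\cI_C\otimes\det E$, where $C$ is either empty or smooth of pure
dimension one.
\end{lem}

Here $C$ is the locus where the rank drops. It is smooth because the locus where
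the rank drops by two has expected codimension $6>\dim V$.

\subsection{Deformation functors}

For a coherent sheaf $F$ on $V$ and an Artin ring $A$, let $\Def_F(A)$ be the set
of isomorphism classes of $A$-flat coherent sheaves on $V_A$ whose closed fiber
is identified with $F$. The functor $\Def_F$ has a hull $R_F$, the miniversal
deformation ring (cf.~\cite{Schlessinger}).

\begin{dfn}
We write $F\approx F'$ if $R_F$ and $R_{F'}$ have the same singularity type.
\end{dfn}

This is an equivalence relation, and $F\approx F(n)$ for all $n$.
Recall that a morphism $D\to D'$ of functors of Artin rings is {\em smooth} if
$D(A')\to D(A)\times_{D'(A)}D'(A')$ is surjective for every small extension
$A'\to A$, i.e., every surjection with kernel isomorphic to $k$.
If moreover both functors have hulls, then the hull of $D$ is versal for $D'$,
and hence is a power series ring over the hull of $D'$
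(\cite[Formal Deformation Theory, ``Minimal versal formal objects'']{Stacks}).
Therefore, to prove $F\approx F'$, it suffices to find a functor which has a hull
and admits smooth morphisms to both $\Def_F$ and $\Def_{F'}$.

\begin{lem}\label{lem:lifting}
Let $A'\to A$ be a small extension, and let $\mathcal M$ and $\mathcal N$ be
$A'$-flat coherent sheaves on $V_{A'}$ with closed fibers $M$ and $N$.
\begin{enumerate}
\item[\rm(1)] If $\Ext^{i+1}(M,N)=0$, then the restriction map
$$
\Ext^i_{V_{A'}}(\mathcal M,\mathcal N)\longrightarrow
\Ext^i_{V_A}(\mathcal M_A,\mathcal N_A)
$$
is surjective.
\item[\rm(2)] A homomorphism $\mathcal M\to\mathcal N$ which is injective on the
closed fiber is injective and has $A'$-flat cokernel.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\mathcal N$ is flat, we have an exact sequence
$0\to N\to\mathcal N\to\mathcal N_A\to0$. Apply $\Hom(\mathcal M,-)$ to it.
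Since $\mathcal M$ is flat, we have
$\Ext^i_{V_{A'}}(\mathcal M,\mathcal N_A)\simeq
\Ext^i_{V_A}(\mathcal M_A,\mathcal N_A)$ and
$\Ext^{i+1}_{V_{A'}}(\mathcal M,N)\simeq\Ext^{i+1}(M,N)$. This gives (1).
Assertion (2) is the local criterion of flatness.
\end{proof}

The next lemma is well known.

\begin{lem}\label{lem:ideal}
If $Z\subset V$ is a closed subscheme of dimension at most one, then $R_{\cI_Z}$
is the completed local ring of $\Hilb V$ at $[Z]$.
\end{lem}

\begin{proof}
Let $\mathcal J$ be a deformation of $\cI_Z$ over $A$. It is a perfect complex on
$V_A$, and its determinant is a deformation of $\cO$. This determinant is trivial
because $H^1(\cO)=0$. On $U:=V\setminus Z$ the sheaf $\mathcal J$ is invertible,
so $\mathcal J|_{U_A}\simeq\cO_{U_A}$. As $Z$ has codimension at least two, the
direct image of $\cO_{U_A}$ is $\cO_{V_A}$. Thus we obtain a homomorphism
$\mathcal J\to\cO_{V_A}$, which we scale so that it lifts the inclusion
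$\cI_Z\subset\cO$. By Lemma~\ref{lem:lifting}~(2) it identifies $\mathcal J$ with
the ideal of a flat deformation of $Z$. Any two such homomorphisms differ by a
unit of $H^0(\cO_{U_A})=A$, and so have the same image. Hence the local Hilbert
functor of $Z$ is isomorphic to $\Def_{\cI_Z}$.
\end{proof}

\section{Deformations of syzygy sheaves}\label{sec:syzygy}

In this section we give two operations on sheaves which preserve the
singularity type. In both of them $G$ denotes a trivial vector bundle on $V$.

\begin{prop}\label{prop:kernel}
Let $0\to E\to G\to F\to0$ be an exact sequence of coherent sheaves.
If $H^1(F)=H^1(F\otimes\omega)=0$, then $E\approx F$.
\end{prop}

\begin{proof}
Let $Q$ be the functor of flat deformations of the quotient $G\to F$.
It is pro-represented by a completed local ring of the Quot scheme.
Taking the quotient and the kernel, we obtain morphisms
$$
\Def_F\longleftarrow Q\longrightarrow\Def_E .
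$$
We show that both are smooth. Let $A'\to A$ be a small extension and let
$0\to E_A\to G_A\to F_A\to0$ be an element of $Q(A)$.

Suppose that $F_{A'}$ is a flat lifting of $F_A$. Since $H^1(F)=0$, we have
$\Ext^1(G,F)=0$. By Lemma~\ref{lem:lifting}~(1), the map $G_A\to F_A$ lifts to
$G_{A'}\to F_{A'}$, which is surjective by Nakayama's lemma.
Hence $Q\to\Def_F$ is smooth.

Suppose that $E_{A'}$ is a flat lifting of $E_A$. Consider the exact sequence
$$
\Ext^1(G,G)\longrightarrow\Ext^1(E,G)\longrightarrow\Ext^2(F,G).
$$
The first group vanishes by \eqref{eq:acm}. By Serre duality the last is a sum of
copies of $H^1(F\otimes\omega)^\vee=0$. Thus $\Ext^1(E,G)=0$.
By Lemma~\ref{lem:lifting}, the map $E_A\to G_A$ lifts to an injection
$E_{A'}\to G_{A'}$ with flat cokernel. Hence $Q\to\Def_E$ is smooth.
\end{proof}

\begin{prop}\label{prop:cokernel}
Let $0\to G\overset{s}\to E\to F\to0$ be an exact sequence of coherent sheaves.
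If $H^1(E)=H^1(E\otimes\omega)=0$, then $E\approx F$.
\end{prop}

\begin{proof}
Let $D(A)$ be the set of isomorphism classes of pairs $(E_A,s_A)$, where $E_A$ is
a deformation of $E$ and $s_A:G_A\to E_A$ lifts $s$. Flat sheaves with sections
can be glued over fiber products of Artin rings, and the tangent space of $D$ has
dimension at most $\dim\Ext^1(E,E)+\dim\Hom(G,E)$. So $D$ has a hull by
Schlessinger's criterion \cite[Theorem~2.11]{Schlessinger}.
By Lemma~\ref{lem:lifting}~(2), $s_A$ is injective and $F_A:=\coker s_A$ is
flat. Thus we have morphisms
$$
\Def_E\longleftarrow D\longrightarrow\Def_F .
$$
The first is smooth by Lemma~\ref{lem:lifting}~(1), because $\Ext^1(G,E)=0$.

For the second, note that $H^2(\omega)\simeq H^1(\cO)^\vee=0$.
Together with $H^1(E\otimes\omega)=0$ this gives $H^1(F\otimes\omega)=0$, and
hence $\Ext^2(F,G)=0$. Let $A'\to A$ be a small extension and let $F_{A'}$ be a
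flat lifting of $F_A$. By Lemma~\ref{lem:lifting}~(1) with $i=1$, the extension
$0\to G_A\to E_A\to F_A\to0$ lifts to an extension of $F_{A'}$ by $G_{A'}$.
Its middle term is flat, so it gives the required element of $D(A')$.
\end{proof}

\begin{dfn}
When $F(j)$ is globally generated, we define $\Syz_jF$ by the exact sequence
\begin{equation}\label{eq:syz}
0\longrightarrow\Syz_jF\longrightarrow H^0(F(j))\otimes\cO
\longrightarrow F(j)\longrightarrow0 .
\end{equation}
We say that a sheaf $E$ has {\em separated cohomology} if
$$
H^0(E(n))=0\ \text{ for }n\le0\qquad\text{and}\qquad
H^1(E(n))=0\ \text{ for }n\ge0 .
$$
\end{dfn}

\begin{lem}\label{lem:syz}
Suppose that $F(j)$ is globally generated, and put $E=\Syz_jF$.
\begin{enumerate}
\item[\rm(1)] $H^1(E(n))\simeq H^0(F(j+n))$ for $n<0$.
\item[\rm(2)] If the maps $\mu_n$ in \eqref{eq:mult} are surjective for all
$n\ge0$ (e.g.~if $F$ is $j$-regular), then $E$ has separated cohomology.
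\item[\rm(3)] If $V=\PP^3$ and $F$ is $j$-regular, then $E$ is $1$-regular.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:acm} and \eqref{eq:syz}, we have $H^0(E(n))=\ker\mu_n$ and
$H^1(E(n))\simeq\coker\mu_n$ for all $n\in\mathbb Z$. The source of $\mu_n$ is
zero for $n<0$, and $\mu_0$ is an isomorphism. This proves (1) and (2).

In case (3) we have $H^1(E)=0$ by (2). Since $\cO_{\PP^3}(-1)$ and
$\cO_{\PP^3}(-2)$ have no cohomology, we also have
$H^2(E(-1))\simeq H^1(F(j-1))=0$ and $H^3(E(-2))\simeq H^2(F(j-2))=0$.
\end{proof}

\begin{cor}\label{cor:bundle}
Let $F$ be a nonzero coherent sheaf on $V$ whose determinant is a power of
$\cO(1)$. Then there exists a vector bundle $E\approx F$ of rank at least two
which has separated cohomology and whose determinant is a power of $\cO(1)$.
If $V=\PP^3$, then $E$ can be chosen so that $H^1(E(n))\ne0$ exactly for
$n=-3,-2,-1$.
\end{cor}

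\begin{proof}
For $j\gg0$, the sheaf $F$ is $j$-regular and $H^1(F(j)\otimes\omega)=0$.
Then $\Syz_jF\approx F$ by Proposition~\ref{prop:kernel}, and $\Syz_jF$ has
separated cohomology by Lemma~\ref{lem:syz}~(2). It is torsion free and nonzero,
and its determinant is a power of $\cO(1)$. If $F$ has positive rank, then the
rank of $\Syz_jF$ tends to infinity with $j$.

Perform this operation three times, and call the result $E_1$.
Being a third syzygy on a smooth $3$-fold, $E_1$ is locally free.
This proves the first assertion.

Now let $V=\PP^3$. Then $E_1$ is $1$-regular by Lemma~\ref{lem:syz}~(3).
In particular
$$
H^1(E_1(4))=0\qquad\text{and}\qquad H^1(E_1(4)\otimes\omega)=H^1(E_1)=0 .
$$
Put $E=\Syz_4E_1$. This is a vector bundle with separated cohomology, and
$E\approx E_1$ by Proposition~\ref{prop:kernel}.
Let $r_1$ be the rank of $E_1$. Since $E_1(1)$ is globally generated, it contains
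$\cO^{\oplus r_1}$. Hence $h^0(E_1(4))\ge20r_1$, and $E$ has rank at least $19r_1$.
For $n<0$ we have $H^1(E(n))\simeq H^0(E_1(n+4))$ by Lemma~\ref{lem:syz}~(1).
This group is zero for $n\le-4$ because $E_1$ has separated cohomology, and
nonzero for $n=-3,-2,-1$ because $E_1(1)$ is globally generated.
\end{proof}

\section{Curves of maximal rank}\label{sec:curves}

\subsection{From bundles to curves}

\begin{prop}\label{prop:curve}
Let $E$ be a vector bundle of rank $r\ge2$ on $V$ with $\det E=\cO(e)$ and
$H^0(E)=0$. Let $m$ be an integer and put $c=e+m(r-1)$. Assume that
\begin{enumerate}
\item[\rm(a)] $E(m)$ is globally generated,
\item[\rm(b)] $H^1(E(m))=H^1(E(m)\otimes\omega)=0$, and
\item[\rm(c)] $c\ge0$ and $H^1(E(-c))=0$.
\end{enumerate}
Then there exist a smooth connected curve $C\subset V$ and an exact sequence
\begin{equation}\label{eq:curve}
0\longrightarrow\cO(-m)^{\oplus r-1}\longrightarrow E
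\longrightarrow\cI_C(c)\longrightarrow0 .
\end{equation}
We have $\cI_C\approx E$. For every $n$, the map
$H^0(E(n))\to H^0(\cI_C(c+n))$ is surjective and the map
$H^1(E(n))\to H^1(\cI_C(c+n))$ is bijective.
In particular, if $E$ has separated cohomology, then $C$ has maximal rank.
\end{prop}

\begin{proof}
Lemma~\ref{lem:bertini}, applied to $E(m)$, gives \eqref{eq:curve} with $C$ empty
or a smooth curve. The assertions on $H^0$ and $H^1$ follow from \eqref{eq:acm}.
They give $H^0(\cI_C(c))=0$, whereas $H^0(\cO(c))\ne0$. So $C$ is not empty.
They also give $H^1(\cI_C)\simeq H^1(E(-c))=0$, so $C$ is connected.
Finally, Proposition~\ref{prop:cokernel} applies by (b) to
\eqref{eq:curve}$\,\otimes\,\cO(m)$, and shows that $\cI_C\approx E$.
\end{proof}

Conditions (a), (b) and (c) hold for all $m\gg0$. For (c), note that $c$ tends to
infinity with $m$, and that $H^1(E(-c))$ is dual to
$H^2(E^\vee(c)\otimes\omega)$.

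\begin{thm}\label{thm:general}
Let $F$ be a nonzero coherent sheaf on $V$ whose determinant is a power of
$\cO(1)$. Then there exists a smooth connected curve $C\subset V$ of maximal rank
such that the completed local ring of $\Hilb^{sc}V$ at $[C]$ has the singularity
type of $R_F$.
\end{thm}

\begin{proof}
Take $E$ as in Corollary~\ref{cor:bundle} and apply Proposition~\ref{prop:curve}
with $m\gg0$. The resulting curve has maximal rank and
$\cI_C\approx E\approx F$. We conclude by Lemma~\ref{lem:ideal}.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.}
On $\PP^3$ the condition on the determinant is automatic. In the preceding proof,
choose $E$ as in the last assertion of Corollary~\ref{cor:bundle}. Then
$H^1(\cI_C(n))\ne0$ exactly for $n=c-3,c-2,c-1$, so (1), (2) and (3) hold.
For a subscheme $Z$ of dimension at most one, take $F=\cI_Z$ and use
Lemma~\ref{lem:ideal}. \qed

\subsection{Non-reduced components}

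\begin{lem}\label{lem:components}
Let $W$ be an irreducible component of $\Hilb^{sc}V$ of multiplicity $\mu$, and
let $C_0$ be a general member of $W$. Let $C\subset V$ be a smooth connected curve
of maximal rank with $\cI_C\approx\cI_{C_0}$. Then $[C]$ lies on a unique
irreducible component of $\Hilb^{sc}V$. This component has multiplicity $\mu$,
and its general member has maximal rank.
\end{lem}

\begin{proof}
Consider the following property of an excellent local ring $B$: the ring
$B_{\rm red}$ is regular, and the localization of $B$ at its unique minimal prime
has length $\mu$. If $B'$ is the completion of $B$ or a power series ring over
$B$, then $B\to B'$ is faithfully flat with regular fibers, and the nilradical
of $B$ generates that of $B'$. Hence $B$ has the property if and only if $B'$
has it. The local ring at $[C_0]$ has it because $C_0$ is general.
By Lemma~\ref{lem:ideal}, so does the local ring at $[C]$.

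It remains to see that maximal rank is an open condition. For smooth connected
curves $C'$ with a fixed Hilbert polynomial, $H^1(\cI_{C'}(n))$ vanishes for
$n\le0$ and for all $n$ beyond a uniform bound. For each of the finitely many
remaining $n$, the vanishing of $H^0(\cI_{C'}(n))$ and that of
$H^1(\cI_{C'}(n))$ are open conditions by semicontinuity.
\end{proof}

Applying Theorem~\ref{thm:general} to $F=\cI_{C_0}$, we obtain the following.

\begin{cor}\label{cor:components}
If $\Hilb^{sc}V$ has an irreducible component of multiplicity $\mu$, then it has
an irreducible component of multiplicity $\mu$ whose general member has maximal
rank.
\end{cor}

\section{Examples}\label{sec:examples}

\subsection{A component obtained from Mumford's example}

Let $S\subset\PP^3$ be a smooth cubic surface, $h$ its hyperplane class and $\ell$
a line on $S$. A smooth curve $C_0\in|4h+2\ell|$ has degree $14$ and genus $24$.
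Mumford \cite{Mumford} showed that, as $S$ and $\ell$ vary, these curves are dense
in a component $W$ of dimension $56$, and that the tangent space of
$\Hilb^{sc}\PP^3$ at $[C_0]$ has dimension $57$. We take $C_0$ general in $W$.
The completed local ring at $[C_0]$ is then Cohen--Macaulay with regular
reduction, and so has the form $k[[u_1,\dots,u_{56},t]]/(t^\mu)$ with $\mu\ge2$.
By Curtin \cite{Curtin}, a first order deformation of $C_0$ is either obstructed
at the second order or not obstructed at all. Therefore $\mu=2$.

For this curve one syzygy is enough. Put $\cI=\cI_{C_0}$.

\begin{lem}\label{lem:mumford}
\begin{enumerate}
\item[\rm(1)] $H^1(\cI(2))=H^1(\cI(6))=0$ and $h^0(\cI(6))=23$.
\item[\rm(2)] The graded module $\bigoplus_{n\ge6}H^0(\cI(n))$ is generated in
degree $6$.
\end{enumerate}
\end{lem}

\begin{proof}
The conics residual to $\ell$ form a base point free pencil $|q|$, where
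$q=h-\ell$. We have $K_S=-h$ and $6h-C_0\sim2q$. The divisor $h+\ell$ is nef and
big, being the pull-back of the anti-canonical class of the del Pezzo surface
obtained by contracting $\ell$. We use the exact sequence
\begin{equation}\label{eq:cubic}
0\longrightarrow\cO(n-3)\longrightarrow\cI(n)\longrightarrow
\cO_S(nh-C_0)\longrightarrow0 .
\end{equation}

(1) We have $H^1(\cI(2))\simeq H^1(S,-2(h+\ell))$ and
$H^1(\cI(6))\simeq H^1(S,K_S+h+2q)$. Both vanish by the Kawamata--Viehweg
theorem. Moreover $h^0(\cI(6))=h^0(\cO(3))+h^0(S,2q)=20+3$.

(2) For a divisor $L$ on $S$, the Koszul sequence of the pencil shows that
$H^0(q)\otimes H^0(L)\to H^0(L+q)$ is surjective if $H^1(L-q)=0$.
Let $i\ge1$. This condition holds for $L=ih$, because $ih-q=K_S+(ih+\ell)$.
It also holds for $L=ih+q$. Hence
$H^0(S,2q)\otimes H^0(\PP^3,\cO(i))\to H^0(S,2q+ih)$ is surjective.
The assertion now follows from \eqref{eq:cubic}.
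\end{proof}

\paragraph{Proof of Theorem~\ref{thm:explicit}.}
By Lemma~\ref{lem:mumford}, $\cI(6)$ is globally generated and $E:=\Syz_6\cI$
fits into an exact sequence
\begin{equation}\label{eq:mumford}
0\longrightarrow E\longrightarrow\cO^{\oplus23}\longrightarrow\cI(6)
\longrightarrow0 .
\end{equation}
Since $\cI$ locally has projective dimension at most one, $E$ is a vector bundle
of rank $22$ with $\det E=\cO(-6)$. We have $E\approx\cI$ by
Lemma~\ref{lem:mumford}~(1) and Proposition~\ref{prop:kernel}.
By Lemma~\ref{lem:mumford}~(2) and Lemma~\ref{lem:syz}~(2), $E$ has separated
cohomology. It is $2$-regular, because
$$
H^2(E)\simeq H^1(\cI(6))=0\qquad\text{and}\qquad
H^3(E(-1))\simeq H^1(\cO_{C_0}(5))=0 .
$$
Here the last group vanishes since $70>2\cdot24-2$.

Now Proposition~\ref{prop:curve} applies with $m=4$ and $c=-6+4\cdot21=78$.
Indeed, (a) holds by regularity, (b) holds because the cohomology is separated,
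and $H^1(E(-78))\simeq H^0(\cI(-72))=0$. We obtain a smooth connected curve $C$ of
maximal rank with $\cI_C\approx\cI$. By Lemma~\ref{lem:components}, it lies on a
component of multiplicity two whose general member has maximal rank.

Finally, \eqref{eq:curve} and \eqref{eq:mumford} give
$$
\chi(\cI_C(78+n))=23\chi(\cO(n))-\chi(\cI(6+n))-21\chi(\cO(n-4)),
$$
which equals $21$ for $n=0$ and $47$ for $n=1$. Hence $\chi(\cO_C(78))=85299$ and
$\chi(\cO_C(79))=88513$. Thus $C$ has degree $3214$ and genus
$1+78\cdot3214-85299=165394$. \qed

\subsection{Other singularities and other $3$-folds}

\begin{ex}
At the square of the ideal of a point, the Hilbert scheme of four points in
$\PP^3$ has the singularity type of the affine cone over the Grassmannian
${\rm Gr}(2,6)$ (Katz \cite{Katz}). By Theorem~\ref{thm:main}, there is an
obstructed curve of maximal rank at which $\Hilb^{sc}\PP^3$ is normal.
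\end{ex}

\begin{ex}
Let $V$ be a smooth del Pezzo $3$-fold of degree at least two, polarized so that
$\omega=\cO(-2)$. Then $\cO(1)$ is globally generated, and \eqref{eq:acm} follows
from the Kodaira vanishing theorem. Nasu \cite[\S5.2]{Nasu10} proved, by means of
infinitesimal deformations of a surface with a pole along a line, that
$\Hilb^{sc}V$ has a generically non-reduced component.
By Corollary~\ref{cor:components}, it has one whose general member has maximal
rank in $V$.
\end{ex}

\subsection{A curve with seminatural cohomology}

\begin{prop}\label{prop:seminatural}
There exists an obstructed smooth connected curve in $\PP^3$ of degree $32$ and
genus $97$ with seminatural cohomology.
\end{prop}

We use the existence of an instanton bundle $F$ of charge $4$ such that $F(2)$ is
globally generated. This is due to Chiodera and Ellia \cite{CE}; see
\cite[Proposition~1]{ACM} and the comments following it. Such an $F$ has rank two,
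$c_1=0$ and $c_2=4$, and satisfies
\begin{equation}\label{eq:instanton}
H^0(F(1))=0,\qquad H^1(F(n))=0\quad(n\le-2),
\end{equation}
and $h^0(F(2))=4$.

\begin{proof}
Put $F'=(\Syz_2F)(2)$. It is a bundle of rank two with $c_1=0$ and $c_2=4$.
Since $F$ and $F'$ are self-dual, \eqref{eq:syz} and its dual are
\begin{gather}
0\longrightarrow F'(-2)\longrightarrow\cO^{\oplus4}\longrightarrow F(2)
\longrightarrow0,\label{eq:first}\\
0\longrightarrow F(-2)\longrightarrow\cO^{\oplus4}\longrightarrow F'(2)
\longrightarrow0.\label{eq:second}
\end{gather}
The first gives $H^1(F'(n))=0$ for $n\le-2$. The second gives
$H^0(F'(1))\simeq H^1(F(-3))=0$. So $F'$ also satisfies \eqref{eq:instanton}.

Put $E=F\oplus F'$. By Serre duality, $H^2(E(n))=0$ for $n\ge-2$.
The two sequences give $H^1(E(n))\simeq H^2(E(n-4))$, so $H^1(E(n))=0$ unless
$-1\le n\le1$. Hence Proposition~\ref{prop:curve} applies with $m=2$ and $c=6$.
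We obtain a smooth connected curve $C$ with $\cI_C\approx E$ and an exact sequence
$$
0\longrightarrow\cO(-2)^{\oplus3}\longrightarrow E\longrightarrow\cI_C(6)
\longrightarrow0 .
$$
It shows that $H^0(\cI_C(n))=0$ for $n\le7$, that $H^1(\cI_C(n))=0$ unless
$5\le n\le7$, and that $H^2(\cI_C(n))=0$ for $n\ge5$. Thus $C$ has seminatural
cohomology. By the Riemann--Roch theorem, $\chi(E(n))=4\chi(\cO(n))-8(n+2)$.
It follows that $\chi(\cO_C(5))=64$ and $\chi(\cO_C(6))=96$, so $C$ has degree
$32$ and genus $97$.

It remains to show that $R_E$ is not regular. The obstruction to lifting a first
order deformation $\xi\in\Ext^1(E,E)$ over $k[t]/(t^3)$ is its Yoneda square
$\xi\circ\xi$. We find $\xi$ for which this is nonzero.

Let $w\in\Ext^1(F',F(-4))$ be the class of
\eqref{eq:second}$\,\otimes\,\cO(-2)$. By \eqref{eq:instanton} and Serre duality,
$\Ext^i(F,\cO(-2))\simeq H^i(F(-2))=0$ for all $i$. Therefore
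$\Hom(F,F(-4))=0$, and composition with $w$ is an isomorphism
\begin{equation}\label{eq:w}
\Ext^1(F,F')\overset{\sim}\longrightarrow\Ext^2(F,F(-4)).
\end{equation}
Since $\chi(F,F)=-28$ and $\Ext^3(F,F)\simeq\Hom(F,F(-4))^\vee=0$, there exists a
nonzero class $x\in\Ext^1(F,F)$. By Serre duality and \eqref{eq:w}, there exists
$y\in\Ext^1(F,F')$ with $w\circ y\circ x\ne0$. Put $\xi=x+y\in\Ext^1(E,E)$.
The component of $\xi\circ\xi$ in $\Ext^2(F,F')$ is $y\circ x\ne0$.
Hence $R_E$ is not regular, and $C$ is obstructed by Lemma~\ref{lem:ideal}.
\end{proof}

\end{document}
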